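\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathbb F}
\newcommand\Pone{\mathbb P^1}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\NG{\mathcal N_{\mathrm{Gal}}}
\newcommand{\col}{\,{:}\,}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title[The polynomial de Franchis problem]
{Galois Covers and the Polynomial de Franchis Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier conjectured that the number of nonconstant maps from a complex curve
$X$ of genus $g$ to a curve $D$ of genus at least $2$ is bounded by a
polynomial in $g$. We show that the corresponding statement for separable
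maps is false in every positive characteristic: for a suitable fixed $D$
there can be $g^{c\log g}$ such maps, all of them Galois. In characteristic
zero we prove that the number of Galois maps to any fixed $D$ is $O(g^C)$,
with $C$ an absolute constant. More generally, a tame cover of degree $n$
has $O(n^C)$ intermediate curves of any given genus. In particular, a complex
rational function of degree $n$ has at most $n^C$ inequivalent decompositions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let
$X$ and $D$ be curves over $k$ of genera $g\ge 2$ and $h\ge 2$. Write
$\cN(X,D)$ for the number of nonconstant separable morphisms $X\to D$, and
$\NG(X,D)$ for the number of these which are Galois. The theorem of
de Franchis \cite{dF} asserts that $\cN(X,D)$ is finite; see \cite{Ka} for
a version valid in all characteristics. If $D=X$ then we are counting
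automorphisms, and the answer is polynomial in $g$: it is at most $84(g-1)$
when $p=0$, and is $O(g^4)$ in general \cite{St1}.

For other targets the order of growth is not known. Kani \cite{Ka}
constructed curves with more than $g^{c\log g}$ quotients of genus at least
$2$, but in his examples the target varies. Heier \cite[Conj.~2.2]{He}
conjectured that, over the complex numbers, $\cN(X,D)$ is bounded by a
polynomial in $g$, and Naranjo and Pirola \cite{NP} described this as
probably the most interesting open problem in the subject. Upper bounds
have been given in \cite{Ka,Ta1,NP,CF,Ta2}, among other places; all of these
are at least exponential in $g$. For Galois maps, counting the subgroups of
$\Aut X$ gives
\begin{equation}\label{eq-trivial}
\NG(X,D)\le g^{O(\log g)},
\end{equation}
because a group of order $n$ has at most $n^{\log_2 n}$ subgroups.

We settle the question of a polynomial bound in positive characteristic,
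where the answer is negative. In fact (\ref{eq-trivial}) has the correct
order of magnitude, even for a single target.

\begin{thm}\label{thm-wild}
Suppose $p>0$, let $q>2$ be a power of $p$, and let $\cH$ be the Hermitian
curve $v^q+v=u^{q+1}$, of genus $q(q-1)/2$. For $\ell\ge 1$, let $X_\ell$ be
the curve
\[
y^q+y=x^{q^{2\ell+1}+1},
\]
of genus $g=(q-1)q^{2\ell+1}/2$. Then
\[
\NG(X_\ell,\cH)\ \ge\ q\prod_{i=1}^{\ell}(q^{2i+1}+1)\ >\ g^{(\log_q g)/4}.
\]
\end{thm}

\begin{cor}\label{cor-wild}
Let $D$ be a curve of genus at least $2$ which is covered by $\cH$, for
instance the Fermat curve of any degree $d\ge 4$ dividing $q+1$. Let
$c<1/4$. For every sufficiently large $g$ there is a curve $X$ of genus $g$
with $\cN(X,D)>g^{c\log_q g}$.
\end{cor}

Since both Kani's examples and ours consist of Galois maps, it is natural to
look for a complex counterexample of the same kind. Our second result shows
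that there is none with a fixed target. It is deduced from the following
statement about covers which need not be Galois.

\begin{thm}\label{thm-tame}
There is an absolute constant $C$, and for each $h\ge 0$ a constant $c(h)$,
such that every tame cover of curves of degree $n$ has at most $c(h)n^C$
intermediate curves of genus at most $h$. For $h\le 1$ one can take $c(h)=1$.
\end{thm}

\begin{cor}\label{cor-galois}
For each $h\ge 2$ there is a constant $c'(h)$ with the following property.
If $X$ has genus $g\ge 2$ and the cover $X\to X/\Aut X$ is tame, as it always
is when $p=0$, then
\[
\NG(X,D)\le c'(h)\,g^C
\]
for every curve $D$ of genus $h$.
\end{cor}

Thus a polynomial bound for Galois maps to each fixed target holds over $k$
if and only if $p=0$. We do not settle Heier's conjecture over the complex
numbers: Corollary~\ref{cor-galois} does not count non-Galois maps, and its
constant factor depends on $h$.

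Theorem~\ref{thm-tame} is of interest already in genus zero. Call the
decompositions $f_1\circ f_2$ and $(f_1\circ\mu^{-1})\circ(\mu\circ f_2)$ of a
rational function \emph{equivalent} when $\mu$ has degree one.

\begin{cor}\label{cor-rational}
If $f\in k(x)$ has degree $n$ and $f\colon\Pone\to\Pone$ is a tame cover, then
$f$ has at most $n^C$ inequivalent decompositions $f=f_1\circ f_2$.
\end{cor}

The best earlier bound we know in the setting of Theorem~\ref{thm-tame} or
Corollary~\ref{cor-rational} is $n^{(\log_2 n)/4+O(1)}$, which holds for the
number of intermediate fields of any separable extension of degree $n$
\cite{GMS}. Neither hypothesis of the theorem can be omitted. Covers with
group $(\mathbb Z/2)^e$ show that the genus must be restricted. The
polynomial $x^{p^e}-x$, which has a decomposition for each additive subgroup
of $\F_{p^e}$ (cf.\ \cite{Gi}), shows that tameness is needed. Also $C$ cannot
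be less than $1$, since $x^d+x^{-d}$ has at least $d$ inequivalent
decompositions.

To prove Theorem~\ref{thm-tame}, we reach each intermediate curve of genus at
most one through a tower of indecomposable covers. We arrange that each step,
of degree $m$ say, is determined up to $m^{O(1)}$ choices by its branch
locus. The main point is then to bound the number of available branch points
simultaneously at all levels of the tower. The proof depends on the
classification of finite simple groups, through two bounds on maximal
subgroups from \cite{LPS} and \cite{LMS}.

The proof of Theorem~\ref{thm-wild} is elementary. The curves $X_\ell$ are of
the type studied by van der Geer and van der Vlugt \cite{GV}, to whom are due
the action of a Heisenberg group and the idea of forming quotients from
isotropic subspaces. For odd $p$ such quotients of the curves $y^p-y=xR(x)$,
with $R$ additive, are computed in \cite{GV,BHM}, and for $p\ge 5$ a
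superpolynomial lower bound could also be extracted from those computations.
We have not found this consequence in the literature. By using a Hermitian
form in place of a symplectic one, we obtain a single target of genus at
least $2$ in every positive characteristic.

The paper is organized as follows. Section~\ref{sec-towers} contains the
estimate on branch points, and Section~\ref{sec-previous} states the results
we quote. In Sections~\ref{sec-low} and \ref{sec-high} we count intermediate
curves of genus at most one and of higher genus, and prove
Theorem~\ref{thm-tame} and its corollaries. The last two sections, which are
independent of the others, construct the quotients of $X_\ell$ and prove
Theorem~\ref{thm-wild} and Corollary~\ref{cor-wild}.

\textbf{Notation.}
Curves are smooth, projective and connected, and a curve given by an affine
equation is the one with the corresponding function field. By a \emph{cover}
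we mean a finite separable morphism of curves. It is \emph{tame} if $p=0$ or
no ramification index is divisible by $p$; the Galois closure of a tame cover
is tame. An \emph{intermediate curve} of a cover $X\to B$ is the curve $Y$
attached to a field $k(Y)$ between $k(B)$ and $k(X)$. Different fields count
as different intermediate curves, even when they are isomorphic.

\section{Ramification in towers}
\label{sec-towers}

In this section $X\to B$ is any cover of degree $n$, tame or not. We will
twice use the following consequence of Riemann--Hurwitz: if $Z\to Y$ is a cover
of degree $m$ and $Z$ has genus at most one, then its ramification indices
satisfy
\begin{equation}\label{eq-RH}
\sum_{z\in Z}(e(z)-1)\le 2m.
\end{equation}

Say that a cover $Z\to Y$ of degree $m$ is \emph{sparse} if it has at most $8$
branch points, and at most $m/2$ unramified points lie over each of them. The
first lemma is a standard fixed point argument, of the kind used in \cite{GT}.

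\begin{lemma}\label{lemma-sparse}
If $Z$ has genus at most one, and the monodromy group of the cover $Z\to Y$
has a regular normal subgroup, then $Z\to Y$ is sparse.
\end{lemma}

\begin{proof}
Let $A$ be the regular normal subgroup, so that the degree is $m=|A|$. If a
nonidentity element $\sigma$ of the monodromy group has a fixed point, then its
action is equivalent to its action on $A$ by conjugation. Its fixed points
then correspond to the elements of the proper subgroup $C_A(\sigma)$, so there
are at most $m/2$ of them. The unramified points over a branch point
correspond to the fixed points of a nontrivial inertia group, so they too
number at most $m/2$. Since $e-1\ge e/2$ for $e\ge 2$, each branch point
contributes at least $m/4$ to (\ref{eq-RH}).
\end{proof}

For an intermediate curve $Y$ of $X\to B$, let $S(Y)$ be the union of the
branch loci of all sparse covers $Z\to Y$ in which $Z$ is an intermediate curve
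of $X\to Y$. This is a subset of the branch locus of $X\to Y$, so it is finite.

\begin{prop}\label{prop-tower}
Let $Y_0,\dots,Y_r$ be intermediate curves of $X\to B$ of genus at most one,
with $k(Y_0)\subsetneq k(Y_1)\subsetneq\dots\subsetneq k(Y_r)$. Then
\[
\sum_{j=0}^r|S(Y_j)|\le 40\log_2 n.
\]
\end{prop}

\begin{proof}
Let $n_j$ be the degree of $X\to Y_j$, and let $e_j(x)$ be its ramification
index at $x\in X$. Thus $n_i\le 2^{j-i}n_j$ for $i\ge j$. Define the
\emph{mass} of a finite subset of $X$ to be the sum of $e_r(x)$ over its
points. Since $e_r(x)\le e_j(x)$, every fiber of $X\to Y_j$ has mass at most
$n_j$. We say that a cover between intermediate curves is ramified at $x$ if
it is ramified at the image of $x$.

For each $j$ and each $y\in S(Y_j)$, choose an intermediate curve $Z_y$ such
that $Z_y\to Y_j$ is sparse and branched at $y$. Let $\Gamma_y$ be the set of
points of $X$ over $y$ at which $Z_y\to Y_j$ is ramified and $Y_r\to Y_j$ is
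unramified. Call $y$ \emph{bad} if $\Gamma_y$ has mass less than $n_j/4$.

We first bound the number of bad points. By sparseness, the sum of $e_j(x)$
over the points $x$ above $y$ at which $Z_y\to Y_j$ is ramified is at least
$n_j/2$. Let $\rho(y)$ be the sum of $e_j(x)$ over the points above $y$ at
which $Y_r\to Y_j$ is ramified. Since $e_j=e_r$ on $\Gamma_y$, the mass of
$\Gamma_y$ is at least $n_j/2-\rho(y)$. Applying (\ref{eq-RH}) to
$Y_r\to Y_j$, we get
\[
\sum_y\rho(y)\le n_r\sum_{\substack{z\in Y_r\\ e(z)>1}}e(z)
\le 2n_r\sum_{z\in Y_r}(e(z)-1)\le 4n_j.
\]
A bad point has $\rho(y)>n_j/4$. Hence $S(Y_j)$ contains at most $16$ bad
points, and it contains none if $j=r$.

Next we select some of the curves $Z_y$, in stages $j=r,r-1,\dots,0$, marking
points of $X$ as we go. Initially no point is marked. At stage $j$, as long
as there is some $y\in S(Y_j)$ for which $\Gamma_y$ contains an unmarked point,
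we select one such $Z_y$ and mark all points of $X$ lying over the branch points
of $Z_y\to Y_j$. This marks a set of mass at most $8n_j$ which contains
$\Gamma_y$, so the stage terminates. Let $t_j$ be the number of curves
selected at stage $j$, and put $t=\sum t_j$.

Suppose $Z_y$ is selected at stage $j$ on account of the unmarked point
$x\in\Gamma_y$. Any previously selected cover $Z'\to Y_i$ has $i\ge j$ and is
unramified at $x$. Since $Y_r\to Y_j$ is unramified at $x$, so is
$Y_i\to Y_j$, and hence so is $Z'\to Y_j$. Therefore the compositum of $k(Y_r)$
and all previously selected fields is unramified over $k(Y_j)$ at $x$, and so it
does not contain $k(Z_y)$. Thus each selection at least doubles the degree of
this compositum over $k(Y_r)$. It follows that $2^t\le n_r\le 2^{-r}n$, that is,
\begin{equation}\label{eq-rt}
r+t\le\log_2 n.
\end{equation}

At the end of stage $j$, the set $\Gamma_y$ is entirely marked for every
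$y\in S(Y_j)$. At most $8t_j$ of these points $y$ are branch points of covers
selected at stage $j$. For each of the others, $\Gamma_y$ was entirely marked at
earlier stages. The sets $\Gamma_y$ with $y\in S(Y_j)$ are disjoint, and the
earlier stages marked a set of mass at most $\sum_{i>j}8t_in_i$. Hence the
number of points of $S(Y_j)$ which are not bad is at most
\[
8t_j+\frac{4}{n_j}\sum_{i>j}8t_in_i\le 8t_j+32\sum_{i>j}2^{j-i}t_i.
\]
Summing over $j$ and adding the bad points gives
$\sum_j|S(Y_j)|\le 40t+16r$, so the result follows from (\ref{eq-rt}).
\end{proof}

\section{Previous results}
\label{sec-previous}

We need two bounds on maximal subgroups. The first is due to Liebeck, Pyber
and Shalev \cite[Thm.~1.4 and the subsequent remark]{LPS}; it appears in this
form as \cite[Thm.~2.5]{LMS}. The second is due to Lucchini, Moscatiello and
Spiga \cite[Thm.~1.2]{LMS}.

\begin{thm}\label{thm-groups}
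There is an absolute constant $a$ such that, for every finite group $L$,
\begin{enumerate}
\item $L$ has at most $am^{3/2}$ core-free maximal subgroups of index $m$; and
\item a subgroup of index $n$ in $L$ lies in at most $an^{3/2}$ maximal
subgroups of $L$.
\end{enumerate}
\end{thm}

We fix an absolute constant $b\ge 10$ such that $am^{3/2}\le m^b$ for all
$m\ge 2$. Tameness enters the proof of Theorem~\ref{thm-tame} only through the
following result of Grothendieck \cite[Exp.~XIII, Cor.~2.12]{SGA}.

\begin{thm}\label{thm-pi1}
Let $Y$ be a curve of genus $\gamma$. The group of any tame Galois cover of
$Y$ with at most $s$ branch points can be generated by $2\gamma+s$ elements.
\end{thm}

\section{Intermediate curves of genus at most one}
\label{sec-low}

In this section and the next, $X\to B$ is a tame cover of degree $n$. Let $E$
be the Galois closure of $k(X)/k(B)$, and put $G=\Gal(E/k(B))$ and
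$U=\Gal(E/k(X))$. Each group $L$ with $U\le L\le G$ corresponds to an
intermediate curve $Y_L$. We call $L$ \emph{low} if it contains $U$ and $Y_L$ has
genus at most one, and in this case we write $s(L)=|S(Y_L)|$. A subgroup of $G$
which contains a low subgroup is itself low.

We sort the maximal subgroups of a low group, in the usual way, according to the
chief factors they supplement.

\begin{lemma}\label{lemma-step}
Let $L$ be low, let $N/N'$ be a chief factor of $L$, and let $m\ge 2$. There
are at most $2^{s(L)}m^{b+1}$ low maximal subgroups $M$ of index $m$ in $L$ such
that $N'\le M$ and $N\not\le M$.
\end{lemma}

\begin{proof}
Let $J$ be the centralizer of $N/N'$ in $L$. Given $M$, let $K$ be its core in
$L$, so that $L/K$ is the monodromy group of $Y_M\to Y_L$ and is primitive of
degree $m$. The group $K\cap N$ is normal in $L$, contains $N'$, and is not $N$,
so it equals $N'$. Hence $A:=NK/K$ is a nontrivial normal subgroup of $L/K$, and
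is therefore transitive. An element $\sigma\in L$ centralizes $A$ if and only if
$[\sigma,N]\le K\cap N=N'$. Thus $K\le J$, and $J/K$ is the centralizer of $A$ in
$L/K$.

If $K=J$ then $M/J$ is a core-free maximal subgroup of $L/J$. Since $J$ does not
depend on $M$, Theorem~\ref{thm-groups} shows that this happens for at most $m^b$
groups $M$.

Suppose instead that $K\ne J$. Then the normal subgroup $J/K$ is transitive.
Since $A$ is transitive and centralizes a transitive group, it is regular, so
$M\cap N=N'$. By Lemma~\ref{lemma-sparse}, the branch locus $S$ of $Y_M\to Y_L$
is a subset of $S(Y_L)$ with $|S|\le 8$. There are at most $2^{s(L)}$
possibilities for $S$; fix one. Let $R$ be the normal subgroup of $L$ generated
by $N'$ and all inertia groups of $E/k(Y_L)$ over points outside $S$. By
Theorem~\ref{thm-pi1}, we can choose ten generators of $L/R$. Every $M$ under
consideration with branch locus $S$ contains $R$, and
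\[
MN=L,\qquad M\cap NR=(M\cap N)R=R.
\]
So $M/R$ is a complement in $L/R$ to the normal subgroup $NR/R$, which has order
$m$. A complement meets the $(NR/R)$-coset of each of the ten generators in
exactly one element, and is generated by these elements. Hence there are at most
$m^{10}$ possibilities for $M$.

In all there are at most $m^b+2^{s(L)}m^{10}\le 2^{s(L)}m^{b+1}$ groups $M$.
\end{proof}

\begin{prop}\label{prop-low}
There are at most $n^{b+43}$ low subgroups of $G$.
\end{prop}

\begin{proof}
We may assume $G$ is low, since otherwise there is nothing to count. For each
low group $L$ and each nontrivial normal subgroup $N$ of $L$, fix a subgroup $N'$
such that $N/N'$ is a chief factor of $L$. We construct a rooted tree whose
vertices are labeled by pairs $(L,N)$, with $L$ low and $N$ normal in $L$. The
root has label $(G,G)$. A vertex with $N=1$ is a leaf. A vertex with $N\ne 1$
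has one child \emph{of the first kind}, labeled $(L,N')$. It also has a child
\emph{of the second kind}, labeled $(M,M\cap N)$, for each low maximal subgroup
$M$ of $L$ with $N'\le M$ and $N\not\le M$. The tree is finite, because $|N|$
decreases along every edge.

We claim that each low group $H$ occurs in the label $(H,1)$ of some leaf. The
conditions $H\le L$ and $HN=L$ hold at the root. Suppose they hold at a vertex
$(L,N)$ with $N\ne 1$. If $HN'=L$, they hold at the child of the first kind.
Otherwise let $M$ be a maximal subgroup of $L$ containing $HN'$. Then $M$ is low,
it does not contain $N$, and $M=M\cap HN=H(M\cap N)$, so the conditions hold at
the child $(M,M\cap N)$. Hence they hold at some leaf, where they say that
$H=L$. It therefore suffices to bound the number of leaves.

Attach to the vertex $(L,N)$ the integer $|N\col N\cap U|$, which is $n$ at the
root and $1$ at each leaf. Define the \emph{index} of an edge to be the factor by
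which this integer drops. An edge of the first kind has index $|UN\col UN'|$. An
edge of the second kind has index $|N\col M\cap N|=|L\col M|$, since $U\le M$. The
product of the indices along any path from the root to a leaf is $n$.

Give an edge of index $m$ leaving $(L,N)$ the weight $m^{-2}$ if it is of the
first kind, and the weight $2^{-s(L)}m^{-b-3}$ if it is of the second kind. We
check that the weights of the edges leaving any vertex have sum at most $1$. If
the edge of the first kind has index $1$, then $N\le UN'$, so every low group
containing $N'$ contains $N$, and there are no edges of the second kind.
Otherwise, by Lemma~\ref{lemma-step}, the sum is at most
\[
\frac14+\sum_{m\ge 2}\frac1{m^2}<1.
\]
Define the weight of a leaf to be the product of the weights along the path
leading to it. By induction on the height of the tree, the weights of all the
leaves have sum at most $1$.

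On the other hand, consider the path to a given leaf. The groups $L$ at which
its edges of the second kind begin form a strictly decreasing chain of low groups.
By Proposition~\ref{prop-tower}, the sum of $s(L)$ over this chain is at most
$40\log_2 n$. So each leaf has weight at least $n^{-40}n^{-b-3}$, and there are at
most $n^{b+43}$ leaves.
\end{proof}

\section{Intermediate curves of higher genus}
\label{sec-high}

Above a curve of genus at least $2$, a bound on the genus forces a bound on the
degree, and the count is much easier.

\begin{lemma}\label{lemma-high}
Let $Z$ be an intermediate curve of $X\to B$ whose genus is between $2$ and $h$.
Then $X\to Z$ has at most $h\,(h!)^{4h}(1+2h\log_2 n)^{2h}$ intermediate curves of
genus at most $h$.
\end{lemma}

\begin{proof}
If $D$ is such a curve then, by Riemann--Hurwitz, $D\to Z$ has degree at most $h$
and has at most $2h$ branch points. Choose such curves $D_1,D_2,\dots$ for as long
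as possible, subject to the condition that each $D_i\to Z$ has a branch point which
is not a branch point of any of its predecessors. Then $k(D_i)$ is not contained
in the compositum of $k(Z)$ and the preceding fields, so the process stops after at
most $\log_2 n$ steps. Hence the branch loci of all the covers $D\to Z$ lie in a
single set of at most $2h\log_2 n$ points, and there are at most
$(1+2h\log_2 n)^{2h}$ possible branch loci.

Fix one such locus $S$. The curves $D$ with branch locus $S$ correspond to
subgroups of index at most $h$ in the Galois group of the largest subextension of
$E/k(Z)$ which is unramified outside $S$. By Theorem~\ref{thm-pi1}, this group is
generated by $4h$ elements. It thus has at most $(d!)^{4h}$ homomorphisms to the
symmetric group of degree $d$, and so at most that many subgroups of index $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tame}]
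We take $C=b+45$. For $h\le 1$ the result follows from
Proposition~\ref{prop-low}. Let $D$ be an intermediate curve whose genus is between
$2$ and $h$. Among the intermediate curves of $D\to B$ of genus at least $2$, let
$Z$ be one with minimal function field. Then either $Z=B$, or $Z=Y_M$ where $M$ is
a maximal subgroup of a low group and $U\le M$. By Proposition~\ref{prop-low} and
Theorem~\ref{thm-groups}, there are at most $1+an^{3/2}n^{b+43}$ possibilities for
$Z$. By Lemma~\ref{lemma-high}, the number of possibilities for $D$ once $Z$ is
given is at most $n^{1/2}$ times a constant depending only on $h$. The theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-galois}]
Since $X\to X/\Aut X$ is tame, the Hurwitz bound shows that its degree is at most
$84(g-1)$. A Galois cover $X\to D$ is determined by its group $H\le\Aut X$ and an
isomorphism $X/H\to D$. By Theorem~\ref{thm-tame}, there are at most
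$c(h)(84g)^C$ choices for $H$. For each of them the number of isomorphisms is
$|\Aut D|$, which is bounded in terms of $h$ \cite{St1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rational}]
The equivalence class of a decomposition $f=f_1\circ f_2$ is determined by the
field $k(f_2(x))$, which has genus zero and lies between $k(f(x))$ and $k(x)$.
Now apply Theorem~\ref{thm-tame}.
\end{proof}

\section{Automorphisms of $X_\ell$}
\label{sec-aut}

From now on $p>0$, and $q>2$ is a power of $p$. Fix $\ell\ge 1$, and put
$d=q^{2\ell}$ and $Q=qd$, so that $X_\ell$ is the curve $y^q+y=x^{Q+1}$. This
equation is irreducible and defines a curve of genus $(q-1)Q/2$; the same holds for
the equation of $\cH$, with $q$ in place of $Q$ \cite[Prop.~6.4.1]{St2}. In this
section we produce many groups of automorphisms of $X_\ell$ of order $d$. The
letters $a$, $b$, $c$ now denote elements of $k$.

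The additive polynomial
\[
T(z):=\sum_{i=0}^{2\ell}(-1)^iz^{q^i}
\]
has degree $d$ and satisfies $T(z)^q+T(z)=z^Q+z$. For $a\in\F_{Q^2}$ we have
\[
(x+a)^{Q+1}=x^{Q+1}+(a^Qx)^Q+a^Qx+a^{Q+1}.
\]
So, for each of the $q$ elements $c\in k$ with $c^q+c=a^{Q+1}$, the map
\[
\sigma_{a,c}\colon(x,y)\mapsto\bigl(x+a,\ y+T(a^Qx)+c\bigr)
\]
is an automorphism of $X_\ell$. These maps form a group, in which
\begin{equation}\label{eq-law}
\sigma_{a,c}\,\sigma_{b,c'}=\sigma_{a+b,\;c+c'+T(a^Qb)}.
\end{equation}
Let $\zeta\in\F_{q^2}^*$ have order $q+1$. Since $Q$ is an odd power of $q$, we have
$\zeta^Q=\zeta^{-1}$. Thus $\theta\colon(x,y)\mapsto(\zeta x,y)$ is an automorphism
of $X_\ell$, and
\begin{equation}\label{eq-conj}
\theta\,\sigma_{a,c}\,\theta^{-1}=\sigma_{\zeta a,c}.
\end{equation}

View $\F_{Q^2}$ as a vector space of dimension $2\ell+1$ over $\F_{q^2}$, with the
nondegenerate Hermitian form
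\[
\beta(a,b):=\Tr_{\F_{Q^2}/\F_{q^2}}(a^Qb).
\]
Its maximal totally isotropic subspaces have dimension $\ell$, hence cardinality
$d$, and the number of them is
\begin{equation}\label{eq-count}
\prod_{i=1}^{\ell}(q^{2i+1}+1)
\end{equation}
(see, for instance, \cite[Lemma~9.4.1]{BCN}). We use $\theta$ to lift each of these
subspaces to a group of automorphisms, and later to normalize the equation of the
quotient. A cyclic group of order prime to $p$ is used in a similar way to
normalize Artin--Schreier equations in \cite[\S4]{GRZ}.

\begin{lemma}\label{lemma-lift}
Let $W$ be a maximal totally isotropic subspace of\/ $\F_{Q^2}$. There is a
subgroup $H_W$ of $\Aut X_\ell$ which is normalized by $\theta$ and consists of
exactly one element $\sigma_{a,c}$ for each $a\in W$.
\end{lemma}

\begin{proof}
For $a,b\in\F_{Q^2}$, put $z=a^Qb$. Then $b^Qa=z^Q$, so
\[
T(a^Qb)-T(b^Qa)=\sum_{i=0}^{4\ell+1}(-1)^iz^{q^i}=\beta(a,b)-\beta(a,b)^q.
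\]
By (\ref{eq-law}), the group $\hat W:=\{\sigma_{a,c}:a\in W\}$ is therefore abelian.
It has order $qd$, and by (\ref{eq-conj}) it is normalized by $\theta$. Hence
$\sigma\mapsto\theta\sigma\theta^{-1}\sigma^{-1}$ is an endomorphism of $\hat W$ which
commutes with conjugation by $\theta$. Let $H_W$ be its image. The kernel consists
of the $q$ elements $\sigma_{0,c}$, so $|H_W|=d$. The projection
$\sigma_{a,c}\mapsto a$ maps $H_W$ onto $(\zeta-1)W=W$, and so is bijective on $H_W$.
\end{proof}

\section{Quotients of $X_\ell$}
\label{sec-quotients}

We keep the notation of the previous section, and show that the isomorphism class
of $X_\ell/H_W$ depends neither on $W$ nor on $\ell$.

\begin{prop}\label{prop-quotient}
For every maximal totally isotropic subspace $W$, the curve $X_\ell/H_W$ is
isomorphic to $\cH$.
\end{prop}

\begin{proof}
The polynomial $\Lambda(z):=\prod_{a\in W}(z+a)$ is additive and separable, so its
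derivative is a constant $\lambda\ne 0$. The function $u:=\Lambda(x)$ is fixed by
$H_W$, and $k[u]$ is the ring of polynomials in $x$ which are invariant under
translation by $W$. Since $\zeta W=W$ and $d\equiv 1\pmod{q+1}$, we have
$u\circ\theta=\zeta u$.

If $\phi$ is a monic polynomial with distinct roots $z_1,\dots,z_d$, then Lagrange
interpolation gives $\sum z_i^{d-1}/\phi'(z_i)=1$. Taking $\phi(z)=\Lambda(z)-u$, we
find that $\sum_{a\in W}(x+a)^{d-1}=\lambda$. It follows that
\begin{align*}
v&:=\frac1\lambda\sum_{\sigma\in H_W}(x^{d-1}y)\circ\sigma\\
&\phantom{:}=\frac1\lambda\sum_{\sigma_{a,c}\in H_W}(x+a)^{d-1}\bigl(y+T(a^Qx)+c\bigr)
= y+P(x),
\end{align*}
where $P\in k[x]$ has degree at most $2d-1$. By construction $v$ is fixed by $H_W$.
It is also fixed by $\theta$, since $\theta$ fixes $x^{d-1}y$ and normalizes $H_W$.
The field $k(X_\ell)=k(x,v)$ has degree at most $d=|H_W|$ over $k(u,v)$, so $k(u,v)$ is
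the fixed field of $H_W$.

Now
\[
v^q+v=x^{Q+1}+P(x)^q+P(x)
\]
is a polynomial in $x$ of degree less than $2qd$ which is invariant under translation
by $W$. Hence it equals $F(u)$, for some polynomial $F$ of degree less than $2q$.
Invariance under $\theta$ gives $F(\zeta u)=F(u)$, so only exponents divisible by $q+1$
occur in $F$. Thus
\begin{equation}\label{eq-hermitian}
v^q+v=\alpha u^{q+1}+\delta
\end{equation}
with $\alpha,\delta\in k$, and $\alpha\ne 0$ because $v$ is not constant. After
multiplying $u$ by a constant and adding a constant to $v$, this becomes the equation
of $\cH$.
\end{proof}

It remains to deduce the two lower bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm-wild}]
By Proposition~\ref{prop-quotient}, each maximal totally isotropic subspace $W$ yields
a Galois cover $X_\ell\to\cH$ with group $H_W$. Composing with the automorphisms
$(u,v)\mapsto(u,v+c)$ of $\cH$, where $c^q+c=0$, we obtain $q$ distinct covers with this
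group. Distinct subspaces give distinct groups, so (\ref{eq-count}) implies the first
inequality. For the second, note that $g<q^{2\ell+2}$, whence
\[
q\prod_{i=1}^{\ell}(q^{2i+1}+1)>q^{(\ell+1)^2}>q^{(\log_q g)^2/4}=g^{(\log_q g)/4}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-wild}]
Let $g_\ell$ be the genus of $X_\ell$. Given a large $g$, choose $\ell$ with
$3g_\ell\le g<3q^2g_\ell$, and put $j=g-2g_\ell+1$, so that $j>g_\ell$. We first find a
double cover $X\to X_\ell$ whose different has degree $2j$. If $p$ is odd, any sum of
$2j$ distinct points of $X_\ell$ is linearly equivalent to twice a divisor, and so is the
branch divisor of a double cover. If $p=2$, Riemann--Roch gives a function $\psi$ on
$X_\ell$ with a single pole, of order $2j-1$, and we adjoin a root of $z^2+z=\psi$. In
either case $X$ has genus $2g_\ell-1+j=g$.

Let $\cH\to D$ be a cover, of degree $m$ say. A cover $X\to D$ factors through it in at
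most $m$ ways, since $k(\cH)$ has at most $m$ embeddings into $k(X)$ over $k(D)$.
Therefore
\[
\cN(X,D)\ge\frac1m\,\cN(X,\cH)\ge\frac1m\,\cN(X_\ell,\cH)>\frac1m\,q^{(\log_q g_\ell)^2/4}.
\]
Since $\log_q g_\ell=\log_q g+O(1)$, the result follows. The assertion about Fermat
curves holds because $\cH$ is isomorphic over $k$ to the Fermat curve of degree $q+1$.
\end{proof}

\begin{remark}
Equation (\ref{eq-hermitian}) amounts to the polynomial identity
$P^q+P=\alpha\Lambda^{q+1}-x^{Q+1}+\delta$. So each $W$ gives a different point, with
coordinates in $k[t]$, on the curve
\[
v^q+v=u^{q+1}-t^{Q+1}
\]
over $k(t)$. This curve has genus $q(q-1)/2$, and the number of its integral points
grows faster than any power of the degree $Q+1$ of its coefficients. That isotrivial
curves of fixed genus over a rational function field of characteristic $p$ can have
arbitrarily many points was shown in \cite{CUV}.
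\end{remark}

\end{document}
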